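\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\USC}{\mathrm{USC}(\D)}
\newcommand{\MDA}{\operatorname{MDA}}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fb}{\bar F}
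\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title[Max-domains of attraction for usc processes]{Extremal types and max-domains of attraction for upper semicontinuous processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For random vectors and continuous processes, limits of normalized maxima are max-stable, and domains of attraction are described by separate conditions on the margins and on a standardized process. We determine what becomes of these two theorems for upper semicontinuous (usc) processes in the hypo-topology. If the index set has no isolated points, the limit laws are exactly the max-infinitely divisible ones, and a single random cosine wave is attracted to all of them along the full sequence of sample sizes. If the margins are required to converge pointwise as well, then separable limits with continuously varying, non-degenerate margins are max-stable. We give necessary and sufficient conditions for an arbitrary usc process to be attracted to such a limit, and we show that every attracted process has a regularly varying usc standardization. In particular, marginal standardization is possible in these domains of attraction, a problem left open by Sabourin and Segers. Their question whether standardization commutes with the limit has a positive answer on a dense $G_\delta$ subset of the index set and a negative one on the whole set.
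\end{abstract}

\maketitle

\section{Introduction}

The use of max-stable distributions as models for maxima of random vectors rests on two theorems. The first, the extremal types theorem, says that these are the only limits with non-degenerate margins of affinely normalized maxima of independent and identically distributed (iid) observations. The second says that such maxima converge if and only if two things converge: their margins, and the maxima of the observations after transformation to the Pareto scale \cite[Proposition~5.10]{resnick}. The second theorem is the reason why tail dependence can be studied through ranks, separately from the margins.

Both theorems extend to continuous processes under the uniform topology. The limit laws were described by Gin\'e, Hahn and Vatan \cite{ghv} and their domains of attraction by de Haan and Lin \cite{dehaanlin}. Aulbach, Falk, Hofmann and Zott \cite{afhz} obtained the second theorem for a weaker mode of convergence, still for continuous processes whose margins converge uniformly. However, the trajectories of several models in spatial statistics and in the theory of choice are only upper semicontinuous (usc) \cite{davison,huser,resnickroy,schlather}, and the natural topology for them is the hypo-topology \cite{salinetti,vervaat}. In that topology, Norberg \cite{norberg} studied max-infinitely divisible laws and maxima of null arrays. Normalization by scalars is covered by the theory of regular variation for random closed sets and usc functions \cite{basrak,molchanov93,molchanov}.

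Margins that vary in space call for normalization by functions. Sabourin and Segers \cite{ss} defined max-stable usc processes in this generality and gave conditions under which they can be standardized. In their Section~6, they posed the problem of marginal standardization in domains of attraction. They asked in particular whether the standardized limit of the maxima equals the limit of the standardized maxima. They also pointed to two obstacles: hypo-convergence in law and finite-dimensional convergence are not comparable, and the convergence-of-types lemma is not available. We know of no later treatment of the problem.

Our first result is the extremal types theorem for the hypo-topology (Theorem~\ref{thm:types}). On an index set without isolated points, the limits are all the max-infinitely divisible usc processes. Moreover, one process is attracted to every one of them. On the real line, one can take the stationary wave $R\cos\{2\pi(2^R s-U)\}$, where $R$ is a Poisson variable conditioned to be positive and $U$ is an independent uniform variable. This recalls Doeblin's universal laws for sums \cite{doeblin}, except that no subsequences are needed here. Hypo-convergence alone therefore gives no reason to use max-stable models.

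We then add the requirement that the margins converge pointwise. Our second result (Theorem~\ref{thm:mda}) characterizes the resulting domain of attraction of every separable limit whose margins vary continuously. Nothing is assumed of the usc process being observed. Its margins may have atoms, they may jump in space, and its probability integral transform need not be usc. Even so, the process is attracted if and only if its margins satisfy a univariate condition and some tail-equivalent version of that transform is usc and regularly varying. The latter condition has an equivalent form in terms of ranks. The main difficulty is that the margins need not converge uniformly, so that the continuous mapping argument of the classical theory does not apply. Indeed, the question of Sabourin and Segers, taken literally, has a negative answer even for continuous trajectories. Either the standardization or the norming functions must be corrected, and the proof constructs both corrections.

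Section~\ref{sec:usc} collects facts about weak convergence of usc processes. The extremal types theorem is proved in Section~\ref{sec:types}, and the domains of attraction are characterized in Section~\ref{sec:mda}. Section~\ref{sec:commute} examines when standardization commutes with the limit, including for non-separable limits, and gives counterexamples. Conclusions are drawn in Section~\ref{sec:conclusion}. Two auxiliary lemmas are proved in the appendix.

\section{Weak convergence of usc processes}
\label{sec:usc}

\subsection{The hypo-topology}

For the background in this subsection, see \cite{molchanov,salinetti,vervaat}. Throughout, the index set $\D\neq\varnothing$ is a locally compact subset of $\R^d$. The letters $K$, $G$ and $I$ denote compact, relatively open and finite subsets of $\D$, respectively. The space $\USC$ of usc functions $\D\to[-\infty,\infty]$ is compact and metrizable in the hypo-topology, in which $z_n\to z$ means that, for every $s\in\D$,
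\begin{equation}
\label{eq:hypo}
\begin{cases}
\limsup_n z_n(s_n)\le z(s) & \text{for every sequence $s_n\to s$,}\\
\lim_n z_n(s_n)= z(s) & \text{for some sequence $s_n\to s$.}
\end{cases}
\end{equation}
The maps $(s,z)\mapsto z(s)$ and $z\mapsto\sup_K z$ are usc. The maps $z\mapsto\sup_G z$ are lower semicontinuous and generate the Borel $\sigma$-field. The pointwise maximum is a continuous operation. If $(s,x)\mapsto V_s(x)$ is continuous on $\D\times[-\infty,\infty]$ and non-decreasing in $x$, then the map sending $z$ to $V(z)=(V_s(z(s)))_{s\in\D}$ is continuous on $\USC$.

A \emph{usc process} is a Borel random element of $\USC$. Probability spaces are complete and null sets are discarded without mention. Copies $X_1,X_2,\ldots$ of a usc process $X$ are realized on a product space, so that anything built from $X$ has iid copies built in the same way from the $X_i$. We write $M_n=X_1\vee\cdots\vee X_n$. \emph{Norming functions} are continuous functions $a_n:\D\to(0,\infty)$ and $b_n:\D\to\R$.

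\subsection{Convergence with margins}

\begin{defn}
For usc processes, $\xi_n\wto\xi$ denotes weak convergence in $\USC$. We write $\xi_n\Rightarrow\xi$ if, in addition, $\xi_n(s)$ converges in law to $\xi(s)$ for every $s\in\D$.
\end{defn}

\begin{lem}
\label{lem:joint}
If $\xi_n\Rightarrow\xi$, then $(\xi_n,\xi_n|_I)$ converges weakly to $(\xi,\xi|_I)$ for every finite set $I$.
\end{lem}

\begin{proof}
By Skorokhod's representation theorem, we may assume that $\xi_n\to\xi$ almost surely. Let $g:[-\infty,\infty]\to[0,1]$ be an increasing homeomorphism and put $\Delta_n=g(\xi_n(s))-g(\xi(s))$. Then $\E[\Delta_n^+]\to0$ by \eqref{eq:hypo} and $\E[\Delta_n]\to0$ by convergence of the margins. Hence $\E|\Delta_n|\to0$, so that $\xi_n(s)\to\xi(s)$ in probability.
\end{proof}

\begin{defn}
A usc process $\xi$ is \emph{separable} if there is a countable dense set $S\subset\D$ such that, almost surely, $\sup_G\xi=\sup_{G\cap S}\xi$ for all open sets $G$.
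\end{defn}

Equivalently, almost surely every $s$ is the limit of points $s_j\in S$ with $\xi(s_j)\to\xi(s)$. Separability is thus preserved by the continuous transformations $V$ above. Since $S$ may be enlarged, it is also preserved by countable suprema that are usc, and two separable usc processes with the same finite-dimensional distributions have the same law. Continuous processes are separable. So are the storm processes of \cite{schlather} in which a storm is a continuous non-negative function times the indicator of a set equal to the closure of its interior.

The next criterion is in the spirit of the equi-semicontinuity conditions in \cite{gersch,salinetti}. Fix a countable base of relatively compact open sets, and let $\mathcal K_0$ be the family of finite unions of their closures.

\begin{lem}
\label{lem:criterion}
Let $\xi$ be separable and suppose that the finite-dimensional distributions of the usc processes $\xi_n$ converge to those of $\xi$. Then $\xi_n\Rightarrow\xi$ as soon as
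\begin{equation}
\label{eq:criterion}
\limsup_{n\to\infty}\Pr[\,\sup\nolimits_K\xi_n>x\,]\le\Pr[\,\sup\nolimits_K\xi\ge x\,],
\qquad K\in\mathcal K_0,\ x\in\mathbb Q.
\end{equation}
\end{lem}

\begin{proof}
Let $(\eta,v)$ be a weak limit point of $(\xi_n,\xi_n|_S)$ in the compact space $\USC\times[-\infty,\infty]^S$. Put $\hat v(s)=\inf_{G\ni s}\sup_{G\cap S}v$. Then $\sup_G\hat v=\sup_{G\cap S}v$ for all $G$, so $\hat v$ is a usc process with the law of $\xi$. For $s\in S$, the inequality $\eta(s)\ge v(s)$ defines a closed set and therefore holds almost surely. It follows that $\eta\ge\hat v$.

Given $G$, take $K_j\in\mathcal K_0$ inside $G$ whose interiors $G_j$ increase to $G$. For rational $x$, the portmanteau theorem and \eqref{eq:criterion} give
\[
\Pr[\sup\nolimits_G\eta>x]=\lim_j\Pr[\sup\nolimits_{G_j}\eta>x]\le\Pr[\sup\nolimits_G\hat v\ge x].
\]
Thus $\sup_G\eta$ is stochastically smaller than $\sup_G\hat v$, and the two are almost surely equal. Letting $G$ range over a countable base yields $\eta=\hat v$.
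\end{proof}

\subsection{Max-stable processes}
\label{sub:gev}

We say that a usc process $\xi$ has \emph{regular GEV margins} if $\xi(s)$ has a generalized extreme-value distribution whose shape $\gamma(s)$, location $\mu(s)$ and scale $\sigma(s)>0$ are continuous in $s$. This is the setting in which max-stable processes are standardized in \cite{ss}. Without continuity of the parameters, the standardized process need not be usc \cite[Example~5.1]{ss}. Define
\[
\Psi_s(x)=-\frac1{\log\Pr[\xi(s)\le x]}\in[0,\infty],
\qquad
H_s(y)=\mu(s)+\sigma(s)\frac{y^{\gamma(s)}-1}{\gamma(s)},
\]
for $x\in[-\infty,\infty]$ and $y\in[0,\infty]$, with limits taken where needed. Both functions are jointly continuous. We have $\Psi_s(H_s(y))=y$ for all $y$, and $H_s(\Psi_s(x))=x$ for $H_s(0)\le x\le H_s(\infty)$. For $\lambda>0$, the increasing affine map $L_{\lambda,s}(x)=H_s(1/\lambda)+\lambda^{-\gamma(s)}\{x-\mu(s)\}$ satisfies
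\begin{equation}
\label{eq:L}
\Psi_s(L_{\lambda,s}(x))=\Psi_s(x)/\lambda,\qquad x\in[-\infty,\infty].
\end{equation}
The standardized process $\xi^*=\Psi(\xi)$ is usc with unit-Fr\'echet margins.

As in \cite{ss}, $\xi$ is \emph{max-stable} if for each $n$ the maximum of $n$ iid copies of $\xi$ has the law, in $\USC$, of a pointwise increasing affine transform of $\xi$. The margins force this transform to be $L_{1/n}$. For $\xi^*$, it is multiplication by $n$. The first assertion below is Proposition~5.3 of \cite{ss} without its finiteness hypothesis, which we remove by a zero--one argument like the one used for continuous processes in \cite{afh}.

\begin{lem}
\label{lem:stable}
Let $\xi$ have regular GEV margins. Then $\xi$ is max-stable if and only if $\xi^*$ is. In that case:
\begin{enumerate}[(i)]
\item $\Pr[\sup_K\xi^*<y]>0$ for every compact $K$ and every $y>0$;
\item for usc processes $\xi_n$, we have $\xi_n\Rightarrow\xi$ if and only if $\Psi(\xi_n)\Rightarrow\xi^*$.
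\end{enumerate}
\end{lem}

\begin{proof}
If $\xi$ is max-stable, so is $\xi^*$, by \eqref{eq:L}. Suppose that $\xi^*$ is max-stable. The monotone function $q_K(y)=\Pr[\sup_K\xi^*<y]$ satisfies $q_K(y)^n=q_K(y/n)$, whence $q_K(y)=q_K(1)^{1/y}$. By upper semicontinuity, every point has a compact neighbourhood $K$ with $q_K(1)>0$, and on it $\xi^*$ is almost surely bounded. Thus $\xi^*$ is almost surely locally bounded, and the formula for $q_K$ gives (i).

Let $\zeta$ be any usc process with $\Psi(\zeta)\eqd\xi^*$. Since $\Psi(\zeta)$ is finite, $\zeta\le H(\infty)$. On a countable dense set we have $\zeta>H(0)$, so $\zeta\ge H(0)$ everywhere by upper semicontinuity. Hence $\zeta=H(\Psi(\zeta))\eqd H(\xi^*)$. This applies to $\xi$, and it applies to the image under $L_n$ of the maximum of $n$ copies of $\xi$, so $\xi$ is max-stable. If $\Psi(\xi_n)\Rightarrow\xi^*$, it also applies to every weak limit point of $\xi_n$, so $\xi_n\wto\xi$. The margins converge too, since $\xi_n(s)=H_s(\Psi_s(\xi_n(s)))$ with probability tending to one. The other half of (ii) is the continuous mapping theorem.
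\end{proof}

\section{The extremal types theorem for usc processes}
\label{sec:types}

For a usc process $X$, let $\mathcal L(X)$ be the set of laws of the usc processes $\xi$ such that $(M_n-b_n)/a_n\wto\xi$ for some norming functions. The limit is taken along the full sequence. A usc process is \emph{max-infinitely divisible} if, for every $k$, it has the law of the maximum of $k$ iid usc processes.

Call a continuous function $\varphi:\D\to\R$ a \emph{phase} if the image of every non-empty open set contains a non-degenerate interval. If the interior of $\D$ in $\R^d$ is dense in $\D$, the first coordinate is a phase. By Lemma~\ref{lem:phase}, a phase exists whenever $\D$ has no isolated points. Let $\T=\R/\mathbb Z$.

\begin{thm}[\`a la Fisher--Tippett for usc processes]
\label{thm:types}
\leavevmode
\begin{enumerate}[(i)]
\item For every usc process $X$, all laws in $\mathcal L(X)$ are max-infinitely divisible.
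\item Suppose that $\D$ has no isolated points. Let $\varphi$ be a phase and let $\psi:\R\to\R$ be continuous and strictly increasing. Let $U$ and $R$ be independent, with $U$ uniform on $\T$ and $\Pr[R=k]=p_k=1/\{(e-1)\,k!\}$ for $k\ge1$. For the process
\begin{equation}
\label{eq:wave}
X(s)=\psi\bigl(R\cos\{2\pi(2^R\varphi(s)-U)\}\bigr),\qquad s\in\D,
\end{equation}
the set $\mathcal L(X)$ contains every max-infinitely divisible law on $\USC$.
\end{enumerate}
\end{thm}

Part (i) is to be expected from the results on null arrays in \cite{norberg}; the substance is in part (ii).

\begin{proof}
\textit{(i)} Suppose that $(M_n-b_n)/a_n\wto\xi$ and fix $k$. By compactness, $(M_{\lfloor n/k\rfloor}-b_n)/a_n$ has a weak limit $\zeta$ along a subsequence. Along it, $(M_{k\lfloor n/k\rfloor}-b_n)/a_n$ converges to the maximum of $k$ iid copies of $\zeta$. By Lemma~\ref{lem:size}, it also converges to $\xi$.

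\textit{(ii) Step 1: reduction.} The set $\mathcal L(X)$ is weakly closed. Indeed, let $P_j\in\mathcal L(X)$ converge to $P$. Choose $n_1<n_2<\cdots$ such that the norming functions for $P_j$ give a law within Prokhorov distance $1/j$ of $P_j$ when $n\ge n_j$, and use them for $n_j\le n<n_{j+1}$.

Let $\xi$ be max-infinitely divisible, say $\xi\eqd\bigvee_{i\le k}\zeta_{k,i}$ with $\zeta_{k,1},\zeta_{k,2},\ldots$ iid. If $N_k$ is an independent Poisson variable with mean $k$, then $\bigvee_{i\le N_k}\zeta_{k,i}\wto\xi$ by Lemma~\ref{lem:size}. Here an empty maximum is $-\infty$. For fixed $k$, the law of this maximum depends continuously on that of $\zeta_{k,1}$. Bounded continuous functions are dense in $\USC$, by truncation and monotone approximation from above. We can therefore approximate the law of $\zeta_{k,1}$ by laws carried by finitely many such functions.

It thus suffices to obtain the limit $\xi=\bigvee_{j\in\cJ}f_j$, where $f_1,\ldots,f_J$ are bounded and continuous, and the random set $\cJ\subset\{1,\ldots,J\}$ contains each $j$ independently with probability $1-e^{-m_j}$, for some $m_j\in(0,\infty)$.

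\textit{Step 2: the norming functions.} Put $m=\sum_j m_j$. For large $n$, let $k=k(n)$ be the largest integer with $np_k\ge2m$. Then $k\to\infty$, and
\begin{equation}
\label{eq:pk}
np_{k+1}<2m,\qquad np_k<2m(k+1),\qquad n\Pr[R\ge k+2]=O(1/k).
\end{equation}
Choose closed arcs $A_1,\ldots,A_J\subset\T$ of lengths $m_j/(np_k)$, separated by gaps of length at least $1/(2J)$. Let $\delta=k^{-2}$ and let $A_j^\delta$ be the open $\delta$-neighbourhood of $A_j$. Take continuous $\chi_j:\T\to[0,1]$ equal to one on $A_j$ and to zero outside $A_j^\delta$. Put $w(s)=2^k\varphi(s)\bmod1$ and $k'=k\cos(2\pi\delta)$, so that $k-1<k'<k$ for large $n$. Define
\begin{gather*}
a_n=\frac{\psi(k)-\psi(k')}{n},\qquad c_n=n+\frac{\psi(k+1)-\psi(k)}{a_n},\\
g_n=\sum_j\chi_j(w)f_j-\Bigl(1-\sum_j\chi_j(w)\Bigr)c_n,\qquad b_n=\psi(k)-a_ng_n.
\end{gather*}
The normalized maximum is $\xi_n=\{M_n-\psi(k)\}/a_n+g_n$.

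\textit{Step 3: discarding rare observations.} Call observation $i\le n$ \emph{bad} in each of the following cases:
\begin{enumerate}[(a)]
\item $R_i\ge k+2$;
\item $R_i=k$ and $U_i\in A_j^{2\delta}\setminus A_j$ for some $j$;
\item $R_i=k+1$ and $U_i$ is within distance $k^{-1/2}$ of $\{2u:u\in\bigcup_jA_j^\delta\}$.
\end{enumerate}
By \eqref{eq:pk}, the expected number of bad observations is at most
\[
O(1/k)+4J\delta\,np_k+np_{k+1}\Bigl(\frac{2m}{np_k}+4J\delta+2Jk^{-1/2}\Bigr)=O(k^{-1/2}).
\]
Let $\cJ_n$ be the set of $j$ such that $R_i=k$ and $U_i\in A_j$ for some $i\le n$. For a given $i$, these $J$ events are disjoint and have probabilities $m_j/n$. Hence $\cJ_n$ converges in law to $\cJ$.

\textit{Step 4: convergence.} Suppose that $n$ is large and that no observation is bad. Let $w(s)\in A_j^\delta$, so that $g_n(s)\le f_j(s)$. If $R_i<k$, then $X_i(s)\le\psi(k')$. The same holds if $R_i=k+1$, by (c) and the bound $\cos(2\pi u)\le1-8u^2$ for $|u|\le1/2$. It also holds if $R_i=k$ and $U_i\notin A_j$, by (b). The remaining observations satisfy $X_i(s)\le\psi(k)$. Thus $\xi_n(s)\le f_j(s)$ if $j\in\cJ_n$, and $\xi_n(s)\le f_j(s)-n$ otherwise. If $w(s)$ belongs to none of the sets $A_j^\delta$, then $\xi_n(s)\le-n$ by (a). Altogether,
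\begin{equation}
\label{eq:upper}
\xi_n\le\Bigl(\bigvee_{j\in\cJ_n}f_j\Bigr)\vee\Bigl(\max_j\|f_j\|_\infty-n\Bigr).
\end{equation}
Conversely, if $R_i=k$ and $U_i\in A_j$, then $\xi_n(s)=f_j(s)$ at every $s$ with $w(s)=U_i$. As $\varphi$ is a phase, $w$ maps any given non-empty open set onto $\T$ once $n$ exceeds a deterministic threshold.

By \eqref{eq:hypo} and \eqref{eq:upper}, we have $\xi_n\to\bigvee_{j\in\cJ_0}f_j$ along any sequence of sample sizes tending to infinity and of outcomes with no bad observation and with $\cJ_n$ equal to a fixed set $\cJ_0$. There are finitely many sets $\cJ_0$, so the distance in $\USC$ between $\xi_n$ and $\bigvee_{j\in\cJ_n}f_j$ tends to zero uniformly over the outcomes with no bad observation. By Step~3, $\xi_n\wto\xi$.
\end{proof}

\begin{rem}
If $\D=\R^d$ and $\varphi$ is the first coordinate, the process \eqref{eq:wave} is stationary. For $\psi(x)=x$, its trajectories are analytic and its marginal distribution function is continuous and strictly increasing. Other choices of $\psi$ therefore give normal, Gumbel or unit-Fr\'echet margins. No assumption of this kind on the observations restricts the class of limits.
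\end{rem}

\section{Marginal standardization in max-domains of attraction}
\label{sec:mda}

In view of Theorem~\ref{thm:types}, we include convergence of the margins in the definition of a domain of attraction. The conditions and the main result are stated in Subsection~\ref{sub:result}. The proof is in Subsection~\ref{sub:proof}, after two lemmas on ranks in Subsection~\ref{sub:ranks}.

\subsection{The characterization}
\label{sub:result}

\begin{defn}
A usc process $X$ is in the \emph{max-domain of attraction} of $\xi$, written $X\in\MDA(\xi)$, if $(M_n-b_n)/a_n\Rightarrow\xi$ for some norming functions.
\end{defn}

Real, non-degenerate margins of such a limit are GEV by the univariate theory. From now on, $\xi$ has regular GEV margins and we use the notation of Subsection~\ref{sub:gev}. For an arbitrary usc process $X$, put
\[
\Fb_s(x)=\Pr[X(s)\ge x],\qquad X^*(s)=\frac1{\Fb_s(X(s))},\qquad M_n^*=\bigvee_{i=1}^nX_i^*.
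\]
Thus observations are standardized to the Pareto scale and limits to the Fr\'echet scale. The trajectories of $X^*$ need not be usc. However, $(s,x)\mapsto\Fb_s(x)$ is usc by Fatou's lemma, so $X^*$ is jointly measurable, and $\sup_KX^*$ is a random variable by the measurable projection theorem.

\begin{defn}
A \emph{tail standardization} of $X$ is a usc process $Z(s)=V_s(X(s))$, with deterministic non-decreasing maps $V_s:[-\infty,\infty]\to[0,\infty]$, such that $t\Pr[Z(s)\ge t]\to1$ as $t\to\infty$ for every $s\in\D$.
\end{defn}

\begin{defn}
Let $\lambda>1$. A compact set $C\subset\D$ is \emph{$\lambda$-tame} if, for all compact $K\subset C$ and open $G\supset K$,
\begin{equation}
\label{eq:tame}
\inf_{I\subset G\text{ finite}}\ \limsup_{t\to\infty}\ t\Pr\bigl[\,\sup\nolimits_KX^*>\lambda t,\ \max\nolimits_IX^*\le t\,\bigr]=0.
\end{equation}
\end{defn}

In words, an extreme rank attained anywhere in $K$ is detected, up to a factor $\lambda$, by a finite network of nearby sites. Compact subsets and finite unions of $\lambda$-tame sets are $\lambda$-tame. Consider the following conditions.

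\begin{itemize}
\item[(M)] There are norming functions such that, for all $x\in\R$, $s\in\D$ and $s_n\to s$,
\begin{align*}
\lim_{n\to\infty}n\Fb_s\bigl(a_n(s)x+b_n(s)\bigr)&=1/\Psi_s(x),\\
\limsup_{n\to\infty}n\Fb_{s_n}\bigl(a_n(s_n)x+b_n(s_n)\bigr)&\le1/\Psi_s(x).
\end{align*}
\item[(F)] The finite-dimensional distributions of $M_n^*/n$ converge to those of $\xi^*$.
\item[(T)] For every $\lambda>1$, the set $\D$ is a countable union of $\lambda$-tame sets.
\end{itemize}

Condition (M) involves the univariate margins only. Its first line is the classical domain-of-attraction condition, and its second line is one half of local uniformity. When the margins of $X$ are identical, (M) just says that their common law is attracted to each $\xi(s)$. Conditions (F) and (T) involve $X$ through its ranks only.

\begin{thm}[\`a la de Haan--Lin for usc processes]
\label{thm:mda}
Let $X$ be a usc process and let $\xi$ be a separable usc process with regular GEV margins. The following statements are equivalent:
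\begin{enumerate}[(i)]
\item $X\in\MDA(\xi)$.
\item Condition \textup{(M)} holds and $X$ has a tail standardization $Z$ such that $n^{-1}\bigvee_{i=1}^nZ_i\Rightarrow\xi^*$.
\item Conditions \textup{(M)}, \textup{(F)} and \textup{(T)} hold.
\end{enumerate}
These statements imply that $\xi$ is max-stable.
\end{thm}

A max-stable process with regular GEV margins lies in its own domain of attraction. The separable limits with such margins are therefore exactly the separable max-stable ones.

\begin{cor}[Exact standardization]
\label{cor:exact}
In the setting of Theorem~\ref{thm:mda}, suppose that $X^*$ is a usc process, as is the case under the conditions of \cite[Proposition~4.2]{ss}. Then $X\in\MDA(\xi)$ if and only if \textup{(M)} holds and $X^*\in\MDA(\xi^*)$.
\end{cor}

\subsection{Two lemmas on ranks}
\label{sub:ranks}

Let $A\subset[-\infty,\infty]$ be an upper set and let $p=\Pr[X(s)\in A]$. Then $\Fb_s(x)\le p$ for $x\in A$ and $\Fb_s(x)\ge p$ for $x\notin A$. Hence, with no exceptional null set,
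\begin{equation}
\label{eq:sandwich}
\{X^*(s)>1/p\}\subset\{X(s)\in A\}\subset\{X^*(s)\ge1/p\}.
\end{equation}
If $A$ is not empty, then $p=\sup_{x\in A}\Fb_s(x)$. Taking $A=\{x:\Fb_s(x)\le1/t\}$, we find
\begin{equation}
\label{eq:pvalue}
\Pr[X^*(s)\ge t]\le1/t,\qquad 0<t\le\infty.
\end{equation}

\begin{lem}
\label{lem:rank}
Fix $s$ and let $V_n$ be non-decreasing maps such that $V_n(M_n(s))$ converges in law to the unit-Fr\'echet distribution. For $0<x<y<x'$ and all large $n$,
\begin{equation}
\label{eq:inclusion}
\{X^*(s)\ge nx'\}\subset\{V_n(X(s))\ge y\}\subset\{X^*(s)>nx\}.
\end{equation}
Moreover, $V_n(M_n(s))-M_n^*(s)/n\to0$ in probability.
\end{lem}

\begin{proof}
The assumption gives $n\Pr[V_n(X(s))\ge y]\to1/y$, so \eqref{eq:inclusion} follows from \eqref{eq:sandwich}. Apply it to each observation, with $y\in\{\eps,2\eps,\ldots,N\eps\}$, $x=y-\eps/2$ and $x'=y+\eps/2$. For large $n$, we obtain $|V_n(M_n(s))-M_n^*(s)/n|\le2\eps$ on the event $\{\eps\le V_n(M_n(s))<N\eps\}$. The limiting probability of this event is close to one if $\eps$ is small and $N\eps$ is large.
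\end{proof}

If $\xi$ is separable, (F) implies that it is max-stable. Indeed, $M_{kn}^*/n$ is the maximum of $k$ iid copies of $M_n^*/n$. So $k\xi^*$ and the maximum of $k$ iid copies of $\xi^*$ have the same finite-dimensional distributions. Both are separable, hence they have the same law, and Lemma~\ref{lem:stable} applies.

\begin{lem}
\label{lem:key}
Let $\xi$ be separable. Let $V_{n,s}$ be non-decreasing maps such that $Y_n=V_n(X)$ is a usc process for each $n$ and $\eta_n=V_n(M_n)\Rightarrow\xi^*$. Then \textup{(F)} and \textup{(T)} hold. Moreover, for $K\subset G$ and $0<x<y$,
\begin{equation}
\label{eq:key}
\inf_{I\subset G}\ \limsup_{n\to\infty}\ n\Pr\bigl[\,\sup\nolimits_KY_n\ge y,\ \max\nolimits_IX^*\le nx\,\bigr]=0.
\end{equation}
\end{lem}

\begin{proof}
Condition (F) follows from Lemmas~\ref{lem:joint} and~\ref{lem:rank}. In particular, $\xi$ is max-stable.

To prove \eqref{eq:key}, we may shrink $G$ so that it has compact closure. Fix $u\in(x,y)$ and $I\subset G$, and put
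\[
q_n=\Pr[\max\nolimits_IY_n<u],\qquad r_n=\Pr[\sup\nolimits_KY_n\ge y,\ \max\nolimits_IY_n<u].
\]
By \eqref{eq:inclusion}, the probability in \eqref{eq:key} is at most $r_n$ for large $n$. By independence,
\[
\Pr[\sup\nolimits_K\eta_n\ge y,\ \max\nolimits_I\eta_n<u]=q_n^n-(q_n-r_n)^n\ge q_n^n(1-e^{-nr_n}).
\]
We have $\liminf_nq_n^n\ge\Pr[\sup_G\xi^*<u]$. This bound does not depend on $I$ and is positive by Lemma~\ref{lem:stable}. By Lemma~\ref{lem:joint}, the upper limit of the left-hand side is at most $\Pr[\sup_K\xi^*\ge y,\ \max_I\xi^*\le u]$. By separability, this probability tends to zero as $I$ increases to $G\cap S$. Equation \eqref{eq:key} follows.

To prove (T), write $\lambda=\rho^3$, let compact sets $K_k$ increase to $\D$, and put
\[
C_k=\bigl\{s\in K_k:\ \Pr[Y_n(s)\ge\rho]\ge1/(\rho^2n)\text{ for all }n\ge k\bigr\}.
\]
These sets are compact, because $s\mapsto\Pr[Y_n(s)\ge\rho]$ is usc. They cover $\D$, because $n\Pr[Y_n(s)\ge\rho]\to1/\rho$. For $s\in C_k$ and $n\ge k$, the inequality $X^*(s)>\rho^2n$ implies $Y_n(s)\ge\rho$, by \eqref{eq:sandwich}. So for $K\subset C_k$, for large $t$ and for $n=\lceil t\rceil$,
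\[
\{\sup\nolimits_KX^*>\lambda t,\ \max\nolimits_IX^*\le t\}\subset\{\sup\nolimits_KY_n\ge\rho,\ \max\nolimits_IX^*\le n\}.
\]
By \eqref{eq:key}, the set $C_k$ is $\lambda$-tame.
\end{proof}

\subsection{Proof of the characterization}
\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:mda}]
\textit{(i) implies (ii).} Let $\xi_n=(M_n-b_n)/a_n\Rightarrow\xi$. The first line of (M) restates the convergence of the margins. The set $\{(s,z):z(s)<x\}$ is open, so for $s_n\to s$,
\begin{equation}
\label{eq:Mnec}
\liminf_{n\to\infty}\bigl\{1-\Fb_{s_n}(a_n(s_n)x+b_n(s_n))\bigr\}^n\ge\Pr[\xi(s)<x]=e^{-1/\Psi_s(x)}.
\end{equation}
This gives the second line of (M).

Put $Y_n=\Psi((X-b_n)/a_n)$. Since $\Psi(\xi_n)\Rightarrow\xi^*$, Lemma~\ref{lem:key} applies. We assemble the processes $Y_n$ into a single one, using each on one dyadic range of levels. Let $h(y)=0$ for $y<1$ and $h(y)=y\wedge2$ for $y\ge1$, and define
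\[
Z(s)=\sup_{j\ge0}\,2^jh\bigl(Y_{2^j}(s)\bigr).
\]
This is a non-decreasing function of $X(s)$. Each term is a usc process, as $h$ is non-decreasing and right-continuous. For compact $K$, we have
\[
\liminf_n\Pr[\sup\nolimits_KY_n<1]^n\ge\Pr[\sup\nolimits_K\xi^*<1]>0,
\]
so $\Pr[\sup_KY_n\ge1]=O(1/n)$. By the Borel--Cantelli lemma, almost surely all but finitely many terms vanish on any compact set. Hence $Z$ has usc trajectories. Since each $\sup_GZ$ is measurable, $Z$ is a usc process.

Write $t>1$ as $t=2^iy$, with $i\ge0$ an integer and $y\in(1,2]$. Then
\begin{equation}
\label{eq:levels}
\{Z(s)\ge t\}=\{Y_{2^i}(s)\ge y\}\cup\bigcup_{j>i}\{Y_{2^j}(s)\ge1\}.
\end{equation}
Each event on the right says that $X(s)$ lies in an upper set. These events are therefore nested, and the probability of their union is the supremum of their probabilities. By monotonicity, $n\Pr[Y_n(s)\ge y]\to1/y$ uniformly in $y\in[1,2]$. Since $t\le2^j$ for $j>i$, we get $t\Pr[Z(s)\ge t]\to1$. So $Z$ is a tail standardization. By Lemma~\ref{lem:rank} and (F), the finite-dimensional distributions of $\zeta_n=n^{-1}(Z_1\vee\cdots\vee Z_n)$ converge to those of $\xi^*$.

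It remains to check \eqref{eq:criterion}, which is trivial for $x\le0$. Fix $K\subset G$, $\rho>1$ and $\eps>0$. Apply \eqref{eq:key} to the finitely many pairs $(\rho^{l-1},\rho^l)$ with $l$ an integer and $1\le\rho^l\le2$, and take the union of the resulting finite sets. We find $I\subset G$ such that, for all large $n$ and all $y\in[1,2]$,
\[
\Pr[\sup\nolimits_KY_n\ge y,\ \max\nolimits_IX^*\le ny/\rho^2]\le\eps/n.
\]
By \eqref{eq:levels}, for large $t=2^iy$,
\[
\Pr[\sup\nolimits_KZ\ge t,\ \max\nolimits_IX^*\le t/\rho^2]\le\eps\sum_{j\ge i}2^{-j}\le4\eps/t.
\]
Take $t=nx$ with $x>0$. A union bound over the observations and (F) give
\[
\limsup_{n\to\infty}\Pr[\sup\nolimits_K\zeta_n>x]\le\Pr[\sup\nolimits_G\xi^*\ge x/\rho^2]+4\eps/x.
\]
Let $\eps\downarrow0$, let $\rho\downarrow1$ and let $G$ shrink to $K$. As $\xi^*$ is usc, the bound tends to $\Pr[\sup_K\xi^*\ge x]$. Lemma~\ref{lem:criterion} yields $\zeta_n\Rightarrow\xi^*$.

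\smallskip
\textit{(ii) implies (iii).} Apply Lemma~\ref{lem:key} with $Y_n=Z/n$.

\smallskip
\textit{(iii) implies (i).} We have seen that (F) makes $\xi$ max-stable. The norming functions in (M) need not give convergence of the maxima, and we will correct them.

\textit{Step 1: preliminary bounds.} Almost surely, $X<\infty$ on all of $\D$. Indeed, $\max_IX^*$ is finite by \eqref{eq:pvalue}, so \eqref{eq:tame} forces $X^*$ to be almost surely bounded on each tame set. By (T), it is finite everywhere. By (F), each variable $X^*(s)$ is unbounded, so that $\Fb_s(\infty)=0$. Hence $X(s)=\infty$ would imply $X^*(s)=\infty$.

With the norming functions in (M), put $\xi_n=(M_n-b_n)/a_n$ and $\eta_n=\Psi(\xi_n)$. By the first line of (M), Lemma~\ref{lem:rank} and (F), the finite-dimensional distributions of $\eta_n$ converge to those of $\xi^*$. For $0<y<\infty$ and compact $K$,
\[
\limsup_{n\to\infty}\ \sup_{s\in K}\ n\Fb_s\bigl(a_n(s)H_s(y)+b_n(s)\bigr)\le1/y.
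\]
To see this, take a convergent subsequence $s_n\to s$ of near-maximizers, apply the second line of (M) at a point $u<H_s(y)$, and let $u\uparrow H_s(y)$. Since $\eta_n(s)\ge y$ implies $\xi_n(s)\ge H_s(y)$, it follows that for $0<x<y$ and all large $n$,
\begin{equation}
\label{eq:dominate}
\{\sup\nolimits_K\eta_n\ge y\}\subset\{\sup\nolimits_KM_n^*>nx\}.
\end{equation}

\textit{Step 2: a discontinuous correction.} Put $\lambda_j=1+1/j$. By (T), there are non-empty $\lambda_j$-tame sets $C_{j,k}$ that increase to $\D$ as $k\to\infty$. Let $D_k=\bigcup_{j\le k}C_{j,k}$ and define
\[
\eta_{n,k}(s)=
\begin{cases}
\eta_n(s)/\min\{\lambda_j:j\le k,\ s\in C_{j,k}\}&\text{if $s\in D_k$,}\\
0&\text{otherwise.}
\end{cases}
\]
Fix $k$, sets $K\subset G$ and $I\subset G$, and numbers $0<x<y$. Apply \eqref{eq:dominate} on each $K\cap C_{j,k}$, at the levels $\lambda_jx<\lambda_jy$. For large $n$, we get
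\begin{multline*}
\Pr[\sup\nolimits_K\eta_{n,k}\ge y]\le\Pr[\max\nolimits_IM_n^*>nx]\\
+\sum_{j\le k}n\Pr\bigl[\sup\nolimits_{K\cap C_{j,k}}X^*>\lambda_jnx,\ \max\nolimits_IX^*\le nx\bigr].
\end{multline*}
By tameness, $I$ can be chosen so that the upper limit of the sum is as small as we like. By (F), the upper limit of the first term is at most $\Pr[\sup_G\xi^*\ge x]$. Letting $x\uparrow y$ and shrinking $G$ to $K$, we obtain, for every $k$,
\begin{equation}
\label{eq:fixedk}
\limsup_{n\to\infty}\Pr[\sup\nolimits_K\eta_{n,k}\ge y]\le\Pr[\sup\nolimits_K\xi^*\ge y].
\end{equation}

\textit{Step 3: a continuous affine correction.} For integer $m\ge1$, put
\begin{align*}
\rho_{k,m}(s)&=2\wedge\min_{j\le k}\{\lambda_j+m\operatorname{dist}(s,C_{j,k})\},\\
\xi_{n,k,m}(s)&=L_{\rho_{k,m}(s),\,s}\bigl(\xi_n(s)-m\operatorname{dist}(s,D_k)\bigr).
\end{align*}
The process $\xi_{n,k,m}$ is of the form $(M_n-b)/a$ with $a>0$ and $b$ continuous. By \eqref{eq:L},
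\[
\Psi_s(\xi_{n,k,m}(s))=\Psi_s\bigl(\xi_n(s)-m\operatorname{dist}(s,D_k)\bigr)/\rho_{k,m}(s).
\]
As $m\to\infty$, this decreases to $\eta_{n,k}(s)$ for every $s$, because $\xi_n<\infty$ everywhere. For a decreasing sequence of usc functions, the suprema over a compact set decrease to the supremum of the limit. Therefore
\begin{equation}
\label{eq:dini}
\lim_{m\to\infty}\Pr[\sup\nolimits_K\Psi(\xi_{n,k,m})\ge y]=\Pr[\sup\nolimits_K\eta_{n,k}\ge y].
\end{equation}

\textit{Step 4: choice of $k$ and $m$.} Enumerate the pairs $(K_l,y_l)$ with $K_l\in\mathcal K_0$ and $y_l$ a positive rational. By \eqref{eq:fixedk} and \eqref{eq:dini}, there are integers $n_1<n_2<\cdots$ and $m(n)$ such that, for $n_k\le n<n_{k+1}$, the process $\tilde\xi_n=\xi_{n,k,m(n)}$ satisfies
\[
\Pr[\sup\nolimits_{K_l}\Psi(\tilde\xi_n)\ge y_l]\le\Pr[\sup\nolimits_{K_l}\xi^*\ge y_l]+1/k,\qquad l\le k.
\]
Fix $s$ and $j$. For large $k$, we have $j\le k$ and $s\in C_{j,k}$. Hence, for large $n$ and whatever the value of $m(n)$,
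\[
\eta_n(s)/\lambda_j\le\Psi_s(\tilde\xi_n(s))\le\eta_n(s).
\]
The finite-dimensional distributions of $\Psi(\tilde\xi_n)$ thus converge to those of $\xi^*$. Lemma~\ref{lem:criterion} gives $\Psi(\tilde\xi_n)\Rightarrow\xi^*$, and Lemma~\ref{lem:stable} gives $\tilde\xi_n\Rightarrow\xi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
If $t=1/\Fb_s(x)$, then $\Fb_s(x)\le\Pr[X^*(s)\ge t]\le1/t$ by \eqref{eq:pvalue}, so equality holds throughout. Standardizing $X^*$ once more thus leaves it unchanged, and (F) and (T) are the same for the pairs $(X,\xi)$ and $(X^*,\xi^*)$. Under (F), the second pair satisfies (M) with $a_n=n$ and $b_n=0$, again by \eqref{eq:pvalue}. By Theorem~\ref{thm:mda}, $X^*\in\MDA(\xi^*)$ is equivalent to (F) and (T). Now apply the theorem to $X$.
\end{proof}

\begin{rem}[More general normalizations]
Lemma~\ref{lem:key} allows arbitrary monotone maps. Suppose that (M) holds and that $V_n(M_n)\Rightarrow\xi$ for non-decreasing maps $V_{n,s}$ that turn $X$ into a usc process. The lemma, applied to $\Psi_s\circ V_{n,s}$, and Theorem~\ref{thm:mda} show that $X\in\MDA(\xi)$. Under (M), discontinuous or non-linear normalizations therefore do not enlarge the domain of attraction of a separable limit.
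\end{rem}

\begin{ex}[What may happen without (T)]
Let $Y$, $Y'$ and $U$ be independent, with $Y$ and $Y'$ standard Pareto and $U$ uniform on $\D=[0,1]$. Put $X(U)=Y\vee Y'$ and $X(s)=Y$ for $s\ne U$. Then $X^*=X$, and (M) and (F) hold when $\xi$ is constant in $s$ and unit-Fr\'echet. If $K$ has Lebesgue measure $|K|$, the upper limit in \eqref{eq:tame} is $|K|/\lambda$ for every non-empty $I$. Tame sets are thus null sets, and (T) fails. No choice of norming functions puts $X$ in $\MDA(\xi)$.
\end{ex}

\section{Standardized limits and limits of standardized maxima}
\label{sec:commute}

In this section, $X^*$ is assumed to be a usc process. Corollary~\ref{cor:exact} does not say that the norming functions for $X^*$ are $n$ and $0$, as they are in the classical theory. The question in \cite{ss}, read with this normalization, is whether $X\in\MDA(\xi)$ implies $M_n^*/n\wto\xi^*$.

\subsection{When the two operations commute}

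The first result does not need separability. Given norming functions as in (M), let $\D_0$ be the set of $s\in\D$ such that
\[
n\Fb_{s_n}\bigl(a_n(s_n)x+b_n(s_n)\bigr)\to1/\Psi_s(x)\qquad\text{for all $x\in\R$ and all $s_n\to s$.}
\]
The equality $\D_0=\D$ means that the margins converge locally uniformly. By \eqref{eq:Mnec}, any norming functions for which $(M_n-b_n)/a_n\Rightarrow\xi$ are as in (M).

\begin{prop}[Commutation on a dense $G_\delta$ set]
\label{prop:baire}
Let $\xi$ have regular GEV margins, let $a_n$ and $b_n$ be as in \textup{(M)}, and put $\xi_n=(M_n-b_n)/a_n$.
\begin{enumerate}[(i)]
\item The set $\D_0$ contains a dense $G_\delta$ subset of $\D$. Every weak limit point $(\zeta,\eta)$ of $(\xi_n,M_n^*/n)$ satisfies, almost surely, $\eta=\Psi(\zeta)$ on $\D_0$.
\item If $\D_0=\D$, then $\xi_n\Rightarrow\xi$ if and only if $M_n^*/n\Rightarrow\xi^*$, and in that case $\xi$ is max-stable.
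\end{enumerate}
\end{prop}

\begin{proof}
\textit{(i)} We use the category argument behind Osgood's theorem on pointwise convergent sequences. For integer $k$ and rational $x$ and $r$, the set
\[
\{s\in\D:\ n\Fb_s(a_n(s)x+b_n(s))\ge r\text{ for all }n\ge k\}
\]
is closed, so its boundary is nowhere dense. By Baire's theorem, the points lying on none of these boundaries form a dense $G_\delta$ set. Let $s$ be such a point and let $r<1/\Psi_s(x)$. For some $k$, the point $s$ belongs to the displayed set and hence to its interior. Therefore $\liminf_nn\Fb_{s_n}(a_n(s_n)x+b_n(s_n))\ge1/\Psi_s(x)$ whenever $s_n\to s$. This extends to real $x$ by monotonicity and continuity of $\Psi_s$. By (M), $s\in\D_0$.

Put $\Psi_{n,s}(x)=1/\{n\Fb_s(a_n(s)x+b_n(s))\}$, so that $M_n^*/n=\Psi_n(\xi_n)$. Let $s\in\D_0$. By monotonicity, $\Psi_{n,s_n}(x_n)\to\Psi_s(x)$ whenever $s_n\to s$ and $x_n\to x\in[-\infty,\infty]$. Suppose that $z_n\to z$ and $\Psi_n(z_n)\to w$ in $\USC$ along a subsequence. Choosing $s_n\to s$ with $z_n(s_n)\to z(s)$ gives $w(s)\ge\Psi_s(z(s))$, by \eqref{eq:hypo}. Choosing $s_n\to s$ with $\Psi_{n,s_n}(z_n(s_n))\to w(s)$ gives the reverse inequality. By the portmanteau theorem, the law of $(\zeta,\eta)$ is carried by the closed set of all such subsequential limits $(z,w)$.

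\textit{(ii)} By (i), the sequences $\Psi(\xi_n)$ and $M_n^*/n$ have the same weak limit points. The margins of both converge to the unit-Fr\'echet law, by (M) and Lemma~\ref{lem:rank}. So $\xi_n\Rightarrow\xi$ implies $M_n^*/n\Rightarrow\xi^*$. If the latter holds, then $\Psi(\xi_n)\Rightarrow\xi^*$, and splitting $M_{kn}^*$ into $k$ blocks shows that $\xi^*$ is max-stable. Lemma~\ref{lem:stable} completes the proof.
\end{proof}

\begin{prop}[Separable limits and stationary processes]
\label{prop:stationary}
Let $X\in\MDA(\xi)$, where $\xi$ is separable with regular GEV margins. Then $M_n^*/n\Rightarrow\xi^*$ if and only if every compact set is $\lambda$-tame for every $\lambda>1$. This is always the case if $\D=\R^d$ and the law of $X$ is translation invariant.
\end{prop}

\begin{proof}
Necessity follows from \eqref{eq:key} with $Y_n=X^*/n$, $x=1<y<\lambda$ and $n=\lceil t\rceil$. For sufficiency, note that (F) holds by Theorem~\ref{thm:mda} and that, for $x>0$,
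\begin{multline*}
\Pr[\sup\nolimits_KM_n^*>nx]\le\Pr[\max\nolimits_IM_n^*>nx/\lambda]\\
+n\Pr[\sup\nolimits_KX^*>nx,\ \max\nolimits_IX^*\le nx/\lambda].
\end{multline*}
If $K$ is $\lambda$-tame and $G\supset K$, the upper limit of the left-hand side is thus at most $\Pr[\sup_G\xi^*\ge x/\lambda]$. Let $\lambda\downarrow1$, shrink $G$ to $K$ and apply Lemma~\ref{lem:criterion}.

Finally, by (T) and Baire's theorem, some $\lambda$-tame set has an interior point. If $X$ is stationary, the translates of this set are $\lambda$-tame too, and finitely many of them cover any compact set.
\end{proof}

\subsection{Examples}

The first example shows that the two operations need not commute on all of $\D$, even if $X$, $X^*$ and $\xi$ are continuous and $X$ is normalized by scalars.

\begin{ex}[What may happen without uniform convergence of the margins]
\label{ex:literal}
Let $\D=[0,1]$ and let $Y$ and $Y'$ be independent standard Pareto variables. For $w\ge0$, put $\kappa_0(w)=w$ and
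\[
\kappa_s(w)=\max\{w\wedge(w/s)^{1/3},\ w-s^{-2}\},\qquad 0<s\le1.
\]
We have $\kappa_s(w)\le w$, with equality if $w\le s^{-1/2}$. The function $\kappa$ is jointly continuous and strictly increasing in $w$. Define
\[
W(s)=Y\vee\bigl\{Y'(1-|sY'-2|)_+\bigr\},\qquad X(s)=\kappa_s(W(s)).
\]
The process $X$ is continuous and has atomless margins, so $X^*$ is continuous as well. The second term in $W(s)$ vanishes unless $Y'/3\le1/s\le Y'$, and in that case
\[
\kappa_s(Y')\le\max\{(Y')^{2/3},\ Y'-(Y')^2/9\}\le3(Y')^{2/3}.
\]
Hence $X(0)=Y$ and $Y-s^{-2}\le X(s)\le Y\vee3(Y')^{2/3}$ for $s>0$. By Lemma~\ref{lem:criterion}, $M_n/n\Rightarrow\xi$, where $\xi=\xi^*$ is constant in $s$ and unit-Fr\'echet.

On the other hand, $\Pr[W(s)\ge w]\le2/w$, so that $X^*\ge W/2$. Evaluating $X^*$ at $s=0$ and, if $Y'\ge2$, at $s=2/Y'$, we find $\sup_\D X^*\ge Y\vee(Y'/2)$. Consequently,
\[
\limsup_{n\to\infty}\Pr[\sup\nolimits_\D M_n^*/n<1]\le e^{-3/2}<e^{-1}=\Pr[\sup\nolimits_\D\xi^*<1].
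\]
So $M_n^*/n$ does not converge to $\xi^*$, although $X^*\in\MDA(\xi^*)$ by Corollary~\ref{cor:exact}.
\end{ex}

The second example shows that separability cannot be dropped from Theorem~\ref{thm:mda} or from Corollary~\ref{cor:exact}, even when all margins are identical.

\begin{ex}[What may happen without separability]
\label{ex:nonsep}
Let $\D=[0,1]^2$. Let $E$, $U$ and $B$ be independent, with $E$ standard exponential, $U$ uniform on $[0,1]$ and $B$ uniform on $\{0,1\}$. Put $\tau=(e^{-E},U)$ and
\[
X(s)=
\begin{cases}
E&\text{if $s\ne\tau$,}\\
2E+B&\text{if $s=\tau$.}
\end{cases}
\]
The margins are standard exponential and $X^*=e^X$. Let $f(x)$ be either $1+x$ or $1+\max(x,2x)$. Let $\chi:[0,\infty]\to[0,1]$ be continuous, equal to one on $[1/3,2]$ and to zero outside $(1/4,3)$. For $n\ge3$, $l=\log n$ and $s=(e^{-v},u)$, define norming functions by
\[
\frac{x-b_n(s)}{a_n(s)}=\bigl(1-\chi(v/l)\bigr)(x-l)+\chi(v/l)\Bigl\{\frac{x-2v}{\sqrt l}+\min\bigl(f(v-l),\log l\bigr)\Bigr\}.
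\]

Consider first the background level $x=\max_{i\le n}E_i=l+O_P(1)$. Up to a term $o_P(1)$, the expression in braces is at most $-\sqrt l/2+\log l$ for $v\ge3l/4$, and at most $\sqrt l+1-l/4$ for $v\le3l/4$. With probability tending to one, the normalized background is therefore at most $\max_iE_i-l$, with equality for $v\le l/4$ and for $v=\infty$.

Consider next the spikes. With probability tending to one, all $E_i$ are below $2l$. The normalized heights of the spikes with $E_i<l/3$ tend to $-\infty$ uniformly. The others have normalized height $\min(f(E_i-l),\log l)+B_i/\sqrt l$ and lie within $n^{-1/3}$ of $(0,U_i)$. The point process of the pairs $(E_i-l,U_i)$ converges in law, on $(-\infty,\infty]\times[0,1]$, to a Poisson process with intensity $e^{-x}\,\mathrm dx\,\mathrm du$. Denote its points by $(\Gamma_j,\tilde U_j)$, with $\Gamma_1>\Gamma_2>\cdots$. It follows that $X\in\MDA(\xi)$, where
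\[
\xi(s)=
\begin{cases}
\Gamma_1\vee f(\Gamma_j)&\text{if $s=(0,\tilde U_j)$ for some $j$,}\\
\Gamma_1&\text{otherwise.}
\end{cases}
\]
The margins of $\xi$ are standard Gumbel and $\sup_\D\xi=f(\Gamma_1)$.

If $f(x)=1+\max(x,2x)$, this supremum does not have a Gumbel law, so $\xi$ is \emph{not max-stable}.

If $f(x)=1+x$, then $\xi$ is max-stable, by superposition of Poisson processes, but $X^*\notin\MDA(\xi^*)$. Suppose, to the contrary, that $\eta_n=(M_n^*-\beta_n)/\alpha_n\Rightarrow\xi^*=e^\xi$, and write $Y=e^E$. The supremum over the compact set $\D$ is continuous on $\USC$. Lemmas~\ref{lem:joint} and~\ref{lem:rank} then give
\begin{equation}
\label{eq:ratio}
\sup\nolimits_\D\eta_n-e\max\nolimits_{i\le n}Y_i/n\to0\qquad\text{in probability.}
\end{equation}
By \eqref{eq:Mnec} and compactness, $\liminf_n\inf_\D(x\alpha_n+\beta_n)/n\ge x$ for every $x>0$. For large $n$, we thus have $\beta_n/\alpha_n\ge-1/2$ and $2\alpha_n+\beta_n\ge1.1\,n$ on $\D$. The two possible normalized spike heights, $\omega_b=\{e^bY^2-\beta_n(\tau)\}/\alpha_n(\tau)$ for $b\in\{0,1\}$, then satisfy $\omega_1\ge e\,\omega_0-(e-1)/2$. So either $\omega_0\le2$ or $\omega_1\ge4$.

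The event $\{n\le Y\le1.1\,n\}$ has probability $1/(11n)$, and on it the normalized background is at most~$2$. As $B$ is independent of $(Y,\tau)$, with probability at least $1/(22n)$ this event occurs and the supremum of $(X^*-\beta_n)/\alpha_n$ lies outside $(2,4)$. The probability that one observation is of this kind, while all others have $Y_i<n$ and normalized supremum below $2$, is at least
\[
\tfrac1{22}\Pr[\max\nolimits_{i\le n}Y_i<n,\ \sup\nolimits_\D\eta_n<2].
\]
By \eqref{eq:ratio}, this is bounded away from zero. But on that event, $\sup_\D\eta_n\notin(2,4)$ whereas $e\max_iY_i/n\in[e,3]$, which contradicts \eqref{eq:ratio}.
\end{ex}

\section{Conclusion}
\label{sec:conclusion}

For usc processes, max-stability is not a consequence of hypo-convergence: on an index set without isolated points, every max-infinitely divisible law is a limit of the maxima of one fixed process (Theorem~\ref{thm:types}). Pointwise convergence of the margins restores max-stability for separable limits with regular GEV margins. The domain of attraction of such a limit then splits into a marginal condition and a rank condition, with no regularity assumption on the observed usc process (Theorem~\ref{thm:mda} and Corollary~\ref{cor:exact}). When the probability integral transform is usc, the classical normalization of the standardized maxima is correct on a dense $G_\delta$ set. It is correct everywhere if the margins converge locally uniformly, or if the process is stationary and the limit separable (Propositions~\ref{prop:baire} and~\ref{prop:stationary}), but not in general (Example~\ref{ex:literal}).

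Two cases are not settled here. One is that of limits with discontinuous GEV parameters, for which the standardized limit need not be usc. The other is that of non-separable limits reached with non-uniform convergence of the margins. Example~\ref{ex:nonsep} shows that both max-stability and standardization can then fail, but we do not have an exact description of the laws that arise.

\appendix

\section{Two auxiliary lemmas}

\begin{lem}
\label{lem:size}
For each $n$, let $\zeta_{n,1},\zeta_{n,2},\ldots$ be iid usc processes, and let $N_n$ be a non-negative integer random variable independent of them, with $N_n/n\to1$ in probability. If $\bigvee_{i\le n}\zeta_{n,i}\wto\xi$, then $\bigvee_{i\le N_n}\zeta_{n,i}\wto\xi$.
\end{lem}

\begin{proof}
Let $g:[-\infty,\infty]\to[0,1]$ be an increasing homeomorphism. For continuous $f:\D\to[0,1]$ with compact support, put $\ell_f(z)=\sup_sf(s)g(z(s))$. By \eqref{eq:hypo}, $\ell_f$ is continuous on $\USC$, and it commutes with finite maxima. Countably many of these functionals separate points and hence generate the topology of the compact space $\USC$. By exchangeability, the probability that $\ell_f$ takes different values at the two maxima is at most $\E[\,|N_n-n|/(N_n\vee n)\,]$, which tends to zero. The distance between the two maxima thus tends to zero in probability.
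\end{proof}

\begin{lem}
\label{lem:phase}
If $\D$ has no isolated points, there exists a phase on $\D$.
\end{lem}

\begin{proof}
Let $G_1,G_2,\ldots$ be a base of non-empty open sets and put $\varphi_0=0$. We construct continuous functions $\varphi_j$ and nowhere dense compact sets $C_j\subset G_j$ by induction. Choose a non-empty open subset of $G_j\setminus(C_1\cup\cdots\cup C_{j-1})$ on which $\varphi_{j-1}$ takes values in a closed interval $\Delta_j$ of length $2^{-j}$. This subset is locally compact and has no isolated points, so it contains a Cantor set. Let $C_j$ be a Cantor set that is nowhere dense in the latter, and let $h_j:C_j\to\Delta_j$ be a continuous surjection. By Tietze's theorem, there is a continuous $\varphi_j$ with $|\varphi_j-\varphi_{j-1}|\le2^{-j}$ that equals $h_j$ on $C_j$ and $\varphi_{j-1}$ on $C_1\cup\cdots\cup C_{j-1}$. The uniform limit $\varphi$ of the $\varphi_j$ satisfies $\varphi(G_j)\supset\Delta_j$ for all $j$.
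\end{proof}

\end{document}
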